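\documentclass[twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\def\rr{{\mathbb R}}\def\rn{{{\mathbb R}^n}}\def\zz{{\mathbb Z}}
\def\nn{{\mathbb N}}\def\cc{{\mathbb C}}\def\TT{{\mathbb T}}
\def\cT{{\mathcal T}}\def\cR{{\mathcal R}}\def\cQ{{\mathcal Q}}
\def\bk{{\mathbf k}}\def\one{{\mathbf 1}}
\def\Dom{\mathop{\mathrm{Dom}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf\Large The Kato Square Root Problem for Higher Order Differential Operators without Ellipticity
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary: 47A60; Secondary: 35H10, 42B20, 42B25, 47B44.
\endgraf {\it Key words and phrases}. Kato square root problem, higher order operator, hypoelliptic operator, Riesz transform, maximal function, martingale transform.}}
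\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{12cm}
{\small {\bf Abstract}\quad Let $P(D)$ be a finite family of constant coefficient differential operators acting on scalar functions on $\rn$, and let $L:=P(D)^*AP(D)$ with $A$ bounded and accretive. If $P$ is elliptic, the domain of $L^{1/2}$ is the form domain, by a theorem of Auscher, Hofmann, McIntosh and Tchamitchian. This article shows that the conclusion fails whenever the principal symbol has a real zero around which its direction rotates. For a generic coefficient, the Riesz transform then sends some continuous function to a distribution which is not a measure. The examples include a fourth order operator on $\rr^3$ and hypoelliptic operators, with a continuous scalar coefficient arbitrarily close to $1$. For generic real homogeneous symbols with at least two components, ellipticity is thus necessary and sufficient for Kato's estimate. It is also proved that the square root of a self-adjoint operator of this form can depend discontinuously on a real coefficient.}
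\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Let $P:=(P_1,\ldots,P_d)$ be a family of complex polynomials on $\rn$, of maximal degree $m\ge1$, and let $D:=-i\nabla$. Let $A\in L^\infty(\rn;\cc^{d\times d})$ be \emph{accretive}, that is, $\Re e\,A(x)\ge\lambda I$ almost everywhere for some $\lambda>0$. We consider the divergence form operator
\begin{equation}\label{L}
L_A:=P(D)^*AP(D)
\end{equation}
associated with the closed sectorial form $\int_\rn\langle AP(D)u,P(D)v\rangle\,dx$ on
$$V:=\{u\in L^2(\rn):\ P(D)u\in L^2(\rn;\cc^d)\}.$$
For a scalar function $a$, we write $L_a:=L_{aI}$. The operator $L_A$ has the \emph{square root property} if $\Dom(L_A^{1/2})=V$. The aim of this article is to find out whether this property comes from the differential structure of \eqref{L} alone, or whether it needs the ellipticity of $P$.

The problem goes back to Kato \cite{k61}. For general sectorial forms, McIntosh \cite{m72} answered it in the negative by an abstract example; see also \cite{ar21}. For elliptic operators the answer is positive. This was proved by Coifman, McIntosh and Meyer \cite{cmm} on the line, by Auscher, Hofmann, Lacey, McIntosh and Tchamitchian \cite{ahlmt} for second order operators on $\rn$, and by Auscher, Hofmann, McIntosh and Tchamitchian \cite{ahmt} for all orders. The theorem of \cite{ahmt} states that a homogeneous divergence form operator of order $2m$, with bounded coefficients and whose form dominates $\|\nabla^mu\|_2^2$, satisfies $\Dom(L^{1/2})=W^{m,2}(\rn)$. It applies to \eqref{L} if $P$ is homogeneous and \emph{elliptic}, that is, $P(\xi)\ne0$ for all real $\xi\neq0$.

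This theorem is the starting point of the $L^p$ and Hardy space theory of Riesz transforms. In the higher order case, Cao, Mayboroda and Yang \cite{cmy} characterized the associated Hardy spaces by maximal functions and square functions, and their Riesz transform bounds \cite[Proposition 2.13]{cmy} rest on \cite{ahmt}. The square root property has since been established for first order systems which are coercive on their range \cite{akm}, for weighted higher order operators \cite{z25}, for kinetic operators \cite{n26} and for fractional operators \cite{h26}. We have found in the literature neither a positive result nor a counterexample for \eqref{L} with rough coefficients and a general symbol, even when $P(D)^*P(D)$ is hypoelliptic.

The obstruction found here can be read from the principal part $P^{(m)}$ of $P$, namely its homogeneous part of degree $m$.

\begin{definition}\label{d1}
Let $\xi^0\in\rn\setminus\{0\}$ satisfy $P^{(m)}(\xi^0)=0$. Let $R$ be the first nonzero homogeneous term of the polynomial $\eta\mapsto P^{(m)}(\xi^0+\eta)$, and let $r$ be its degree. We call $\xi^0$ a \emph{rotating characteristic} of $P$ if $r<m$ and the vectors $R(\eta)$, $\eta\in\rn$, span a subspace of $\cc^d$ of dimension at least $2$.
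\end{definition}

The \emph{Riesz transform} of $L_A$ is
$$\cT_A:=P(D)(I+L_A)^{-1/2}.$$
It maps $L^2(\rn)$ continuously into the tempered distributions, and it maps $L^2(\rn)$ into $L^2(\rn;\cc^d)$ exactly when $\Dom(L_A^{1/2})\subset V$. Our main result is the following.

\begin{theorem}\label{t1}
Assume that $P$ has a rotating characteristic. Let $\Omega\subset\rn$ be a nonempty bounded open set, let $\mathbb X$ be a closed subspace of $L^\infty(\rn;\cc^{d\times d})$ containing $bI$ for all $b\in C_c^\infty(\Omega)$, and let
$$\mathcal U:=\{A\in I+\mathbb X:\ \|A-I\|_\infty<1\}.$$
Then, for every $A$ in a dense $G_\delta$ subset of $\mathcal U$, there exists $f\in C_0(\Omega)$ such that the distribution $\cT_Af$ is not a finite measure on any ball contained in $\Omega$.
\end{theorem}

Every accretive matrix is a positive multiple of one with $\|A-I\|_\infty<1$, so the last restriction is only a normalization. The smallest choice of $\mathbb X$ gives the following conclusion.

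\begin{corollary}\label{c1}
Let $P$ and $\Omega$ be as in Theorem \ref{t1}, and let $\varepsilon\in(0,1)$. There exists a complex scalar function $a$, with $a-1\in C_0(\Omega)$ and $\|a-1\|_\infty<\varepsilon$, such that
\begin{itemize}
\item[{\rm(i)}] none of the spaces $V$, $\Dom(L_a^{1/2})$ and $\Dom((L_a^*)^{1/2})$ is contained in another;
\item[{\rm(ii)}] there are no $p,q\in[1,\infty]$ for which $\|\cT_af\|_q\lesssim\|f\|_p$ holds on $C_c^\infty(\rn)$.
\end{itemize}
\end{corollary}

\begin{remark}\label{r1}
(i) The simplest example is $P(\xi)=(\xi_1\xi_3,\xi_2\xi_3)$ on $\rr^3$, with $\xi^0=e_3$. It gives the fourth order operator
$$L_a=\partial_1\partial_3(a\,\partial_1\partial_3)+\partial_2\partial_3(a\,\partial_2\partial_3).$$
More generally, the square root property fails for the bi-parameter family $P(D)=\nabla_x^k\nabla_y^l$ on $\rr^{n_1}\times\rr^{n_2}$, whenever $k,l\ge1$ and $\max\{n_1,n_2\}\ge2$. For $n\ge3$, it also fails if one removes from the Hessian the single entry $\partial_n^2$.

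(ii) Definition \ref{d1} ignores lower order terms. Thus Theorem \ref{t1} applies to
\begin{equation}\label{P1}
P(\xi):=(\xi_1^2\xi_3^2,\ \xi_2^2\xi_3^2,\ \xi_1^3,\ \xi_2^3,\ \xi_3^3).
\end{equation}
Here $P(D)^*P(D)$ is hypoelliptic (see Subsection \ref{s2.1}) and $V\subset W^{3,2}(\rr^3)\subset L^\infty(\rr^3)$. In particular, $e^{-tL_A}$ has a bounded kernel for every accretive $A$ and every $t>0$.
\end{remark}

Together with \cite{ahmt}, Theorem \ref{t1} settles the problem for generic real symbols with more than one component.

\begin{corollary}\label{c2}
Let $m,d\ge2$. In the space of $d$-tuples of real homogeneous polynomials of degree $m$ on $\rn$, there is an open set $\mathcal O$ of full measure with the following property. If $P\in\mathcal O$, then $L_A$ has the square root property for every accretive $A$ if and only if $P$ is elliptic. If $d<n$, then $\mathcal O$ contains a nonempty open set of non-elliptic symbols.
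\end{corollary}

For real $a$, the operator $L_a$ is self-adjoint and the square root property is automatic. The question which lies behind Kato's problem, and which arises from hyperbolic equations, is how the square root then depends on $a$; see \cite[Section 4]{au01}. For elliptic $P$, the dependence is analytic. In the abstract setting, McIntosh \cite{m71} disproved the commutator estimate underlying the Lipschitz dependence. The next theorem shows that, for differential operators, even continuity can fail.

\begin{theorem}\label{t2}
Let $n=3$ and
\begin{equation}\label{P2}
P(\xi):=(\xi_1^2\xi_3^2,\ \xi_2^3\xi_3^2,\ \xi_1^3,\ \xi_2^4,\ \xi_3^3),
\end{equation}
so that $P(D)^*P(D)$ is hypoelliptic. There exists $c>0$ such that, for every $\varepsilon\in(0,1/2)$, some real trigonometric polynomial $a$ with $\|a-1\|_\infty\le\varepsilon$ satisfies
$$\|\cT_a-\cT_1\|_{L^2\to L^2}\ge c\quad\text{and}\quad
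\|(I+L_a)^{1/2}-(I+L_1)^{1/2}\|_{V\to L^2}\ge c.$$
\end{theorem}

The heat maximal function, which is the subject of \cite{cmy}, behaves quite differently. Its boundedness on $L^2(\rn)$ does not depend on the coefficients, whatever the symbol is. The next statement records this; its proof is the usual comparison by square functions (see \cite{st70}).

\begin{proposition}\label{p1}
For every $P$ and every accretive $A$, there exists a constant $C$ such that, for all $f\in L^2(\rn)$,
$$\Big\|\sup_{t>0}|e^{-tL_A}f-e^{-tL_I}f|\Big\|_2\le C\|f\|_2.$$
\end{proposition}

\begin{remark}\label{r2}
Our results are not a classification of all symbols. A rotating characteristic requires $n\ge3$, $m\ge2$ and $d\ge2$. We do not decide the square root property for a single operator such as $\partial_1\partial_2$ or the wave operator. Nor do we decide it for real non-symmetric $A$.
\end{remark}

The proofs are given in Section \ref{s3}. Let us explain the mechanism for $P(\xi)=\xi_3(\xi_1,\xi_2)$. In the elliptic case, the size of $|P|$ determines a spatial scale. Here it does not: oscillation in $x':=(x_1,x_2)$ costs little when $\xi_3$ is small, and much when $\xi_3$ is large. We take fine disjoint sets $E_1,\ldots,E_M$ in the variable $x'$ and modulate $\one_{E_j}$ to the $j$-th of $M$ widely separated spectral levels. One factor of the coefficient sends all these pieces to a much higher level. There the resolvent acts as the projection onto the line through $(\xi_1,\xi_2)$, which is a singular integral $S$ in $x'$. A second factor returns the part lying on $E_{j'}$ to a level just above the $j'$-th. The second variation of the Riesz transform then contains the triangular truncation
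$$\sum_{j\le j'}\one_{E_{j'}}S\one_{E_j},$$
and such truncations are not uniformly bounded. This gives Theorem \ref{t1}. For Theorem \ref{t2}, we use an odd singular integral, whose truncation grows at the largest possible rate $\log M$. We can then dominate all the higher variations by the second one.

Several ingredients are known. The expansion in the coefficients is that of \cite{cmm}. Triangular truncation \cite{kp70} is the mechanism of McIntosh's examples, and it also underlies the failure of operator-valued Carleson embeddings \cite{ntv}. The passage to a torus by separated frequencies and random phases is Bourgain's \cite{b83}; for even multipliers, see \cite{gms}. Lemmas \ref{l-even} and \ref{l-odd} are versions of known lower bounds for summation operators \cite{w04,gms,lvn}. Placing sets at prescribed frequencies to exploit an ordering is an idea used by Karagulyan \cite{ka07}. What is new is the realization of these truncations by a scalar differential operator with a pointwise coefficient.

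We close with some notation. Inner products are linear in the first variable, and $ww^*$ is the orthogonal projection onto a unit vector $w$. The Fourier transform on $\rn$ is unitary, and $\TT:=\rr/2\pi\zz$ carries its normalized measure. Functions in $C_0(\Omega)$ are continuous, vanish on $\partial\Omega$ and are extended by zero. A trigonometric polynomial on $\rn$ is a finite linear combination of the functions $e^{i\eta\cdot x}$, $\eta\in\rn$. We put $\|u\|_V^2:=\|u\|_2^2+\|P(D)u\|_2^2$, and $f\lesssim g$ means $f\le Cg$.

\section{The operator $L_A$ and estimates on the torus}\label{s2}

In Subsection \ref{s2.1} we expand the Riesz transform in the coefficients and study its high frequency limits. Subsection \ref{s2.2} contains the estimates for triangular truncations.

\subsection{The operator $L_A$ and its Riesz transform}\label{s2.1}

We first check the hypoellipticity asserted for \eqref{P1} and \eqref{P2}. By \cite[Theorem 11.1.3]{ho}, it suffices to see that every derivative of positive order of every $P_i$ is $o(|P(\xi)|)$ as $|\xi|\to\infty$. This is clear for the pure powers. The other components have the form $\xi_i^p\xi_3^2$, and $|\xi_i|^p+|\xi_3|^2=o(|P(\xi)|)$. Let $T\ge1$. A monomial $\xi_i^{p'}\xi_3^{q'}$ with $p'<p$ and $q'\le2$ is bounded by
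$$T^{-1}\big(|\xi_i^p\xi_3^2|+|\xi_i|^p\big)+T^p\big(1+|\xi_3|^2\big),$$
as one sees by separating $|\xi_i|\ge T$ from $|\xi_i|<T$. Hence it is $o(|P(\xi)|)$. The case $q'<2$ is symmetric.

Now let $P$ be arbitrary. The following observation is classical \cite{li62}.

\begin{lemma}\label{l-dom}
If $\Dom((L_A^*)^{1/2})$ contains $V$ or $\Dom(L_A^{1/2})$, then $\Dom(L_A^{1/2})\subset V$.
\end{lemma}

\begin{proof}
The assumed inclusion is continuous by the closed graph theorem. For $u\in\Dom(L_A)$,
$$\|u\|_V^2\lesssim|\langle(I+L_A)u,u\rangle|\le\|(I+L_A)^{1/2}u\|_2\,\|(I+L_A^*)^{1/2}u\|_2.$$
In either case, $\|u\|_V\lesssim\|(I+L_A)^{1/2}u\|_2$. Since $\Dom(L_A)$ is a core for $L_A^{1/2}$, the lemma follows.
\end{proof}

For $t>0$, let $\cQ_t$ and $\cR_t$ be the Fourier multipliers with symbols
$$q_t(\xi):=\frac{tP(\xi)}{1+t^2|P(\xi)|^2}\quad\text{and}\quad
\varrho_t(\xi):=\frac{t^2P(\xi)P(\xi)^*}{1+t^2|P(\xi)|^2}.$$
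Both are contractions on $L^2$. If $\rho:=\|A-I\|_\infty<1$, we define
$$\cQ_t^A:=[I+\cR_t(A-I)]^{-1}\cQ_t\quad\text{and}\quad
\cR_t^A:=[I+\cR_t(A-I)]^{-1}\cR_t.$$
Then $\|\cR_t^A\|\le(1-\rho)^{-1}$ and $\|\cQ_t^Af\|_2\le(1-\rho)^{-1}\|\cQ_tf\|_2$. On $(0,1)$, let
$$d\mu(t):=\frac2\pi\,\frac{dt}{t\sqrt{1-t^2}}.$$
Direct integration gives $\int t\,d\mu(t)=1$ and $\int|q_t(\xi)|\,d\mu(t)\le1$.

\begin{lemma}\label{l-exp}
Let $\rho:=\|A-I\|_\infty<1$ and $f\in V$. For every matrix function $b$ with $\|b\|_\infty<1-\rho$,
\begin{equation}\label{exp}
\cT_{A+b}f=\sum_{\ell=0}^\infty(-1)^\ell\int_0^1(\cR_t^Ab)^\ell\cQ_t^Af\,d\mu(t),
\end{equation}
with absolute convergence in $L^2$. In particular, $\cT_Af\in L^2$ depends holomorphically on $A$.
\end{lemma}

\begin{proof}
If $u:=(I+t^2L_A)^{-1}f$, then
$$u+t^2P(D)^*P(D)u=f-t^2P(D)^*(A-I)P(D)u.$$
Taking Fourier transforms and multiplying by $q_t$, we find $tP(D)u=\cQ_tf-\cR_t(A-I)tP(D)u$. Thus $tP(D)u=\cQ_t^Af$. The substitution $t=(1+s^2)^{-1/2}$ in the formula
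$$(I+L_A)^{-1/2}=\frac2\pi\int_0^\infty\big((1+s^2)I+L_A\big)^{-1}ds$$
now yields $\cT_Af=\int\cQ_t^Af\,d\mu(t)$. This integral converges absolutely because $\|\cQ_tf\|_2\le t\|P(D)f\|_2$. Finally, $\cQ_t^{A+b}=(I+\cR_t^Ab)^{-1}\cQ_t^A$, and the Neumann series gives \eqref{exp}.
\end{proof}

For an operator $S$ and $\eta\in\rn$, write $S[\eta]:=e^{-i\eta\cdot x}Se^{i\eta\cdot x}$.

\begin{lemma}\label{l-freeze}
Let $\|A-I\|_\infty<1$, let $w\in\cc^d$ be a unit vector, and put $a_w(x):=\langle A(x)w,w\rangle$. Let $t_\nu>0$ and $\eta_\nu\in\rn$. Assume that one of the following hypotheses holds for every $\xi\in\rn$ as $\nu\to\infty$. Then the corresponding conclusion holds in the strong operator topology.
\begin{itemize}
\item[{\rm(i)}] If $\varrho_{t_\nu}(\eta_\nu+\xi)\to0$, then $\cR_{t_\nu}^A[\eta_\nu]\to0$.
\item[{\rm(ii)}] If $\varrho_{t_\nu}(\eta_\nu+\xi)\to ww^*$, then $\cR_{t_\nu}^A[\eta_\nu]\to a_w^{-1}ww^*$.
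\item[{\rm(iii)}] If $t_\nu P(\eta_\nu+\xi)\to sw$ with $s>0$, then $\cQ_{t_\nu}^A[\eta_\nu]\to s(1+s^2a_w)^{-1}w$.
\end{itemize}
\end{lemma}

\begin{proof}
The operators $\cR_t[\eta]$ and $\cQ_t[\eta]$ have symbols $\varrho_t(\eta+\cdot)$ and $q_t(\eta+\cdot)$. Bounded pointwise convergence of symbols implies strong convergence. Multiplication by $A$ commutes with modulations, and the Neumann series of $[I+\cR_t(A-I)]^{-1}$ converges uniformly. So we may replace each symbol by its constant limit. It remains to observe that
$$[I+\sigma ww^*(A-I)]\,w=[1+\sigma(a_w-1)]\,w,$$
and to take $\sigma=1$ in (ii) and $\sigma=s^2/(1+s^2)$ in (iii).
\end{proof}

\subsection{Triangular truncations on the torus}\label{s2.2}

Let $N\in\nn$. For $k\in\zz^N\setminus\{0\}$, let $l(k)$ be the largest index $l$ with $k_l\ne0$, and let $l(0):=0$. Let $\mathbb E_l$ denote integration in the variables $y_{l+1},\ldots,y_N$ of $\TT^N$. Thus $\mathbb E_l$ is the Fourier projection onto $\{k:\ l(k)\le l\}$.

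We shall cut $\TT$ into two or three equal consecutive arcs. Their products divide $\TT^N$ into $M=2^N$ or $M=3^N$ boxes $E_1,\ldots,E_M$. We list these in lexicographic order, the first coordinate being the most significant.

\begin{lemma}\label{l-even}
Use two arcs, and let $\Pi$ be the Fourier projection onto $\{k:\ l(k)\text{ is odd}\}$. Then the real function
$$H:=\sum_{j\le j'}\one_{E_{j'}}\Pi(\one_{E_j})$$
satisfies $\|H\|_{L^1(\TT^N)}\ge\sqrt N/14$.
\end{lemma}

\begin{proof}
Let $x_1,\ldots,x_N\in\{0,1\}$ be the digits of the box $E_{j'}$. On this box,
$$\mathbb E_l(\one_{E_1\cup\cdots\cup E_{j'}})=U_l:=2^{l-N}+\sum_{p>l}2^{l-p}x_p.$$
Hence $H=\sum_{l\text{ odd}}(U_l-U_{l-1})=c+\sum_{p=1}^Nc_p(x_p-\frac12)$ for some constants $c$ and $c_p$. In $U_l-U_{l-1}$, the coefficient of $x_l$ is $-1/2$, and that of $x_p$ is $2^{l-1-p}$ for $p>l$. Therefore $c_p\in[-1/2,-1/3]$ for odd $p$, and $c_p\in[1/4,1/3]$ for even $p$.

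The digits are independent and uniformly distributed. So $Z:=H-c$ is symmetric, $\|Z\|_2\ge\sqrt N/8$ and $\|Z\|_4^4\le3\|Z\|_2^4$. By symmetry and H\"older's inequality, $\|H\|_1\ge\|Z\|_1\ge\|Z\|_2/\sqrt3$.
\end{proof}

\begin{lemma}\label{l-odd}
Use three arcs. Let $\mathcal H$ be the multiplier on $\TT^N$ whose symbol is $k_{l(k)}/(1+k_{l(k)}^2)$ for $k\ne0$, and $0$ for $k=0$. Then
$$\sum_{j\le j'}\langle\mathcal H\one_{E_j},\one_{E_{j'}}\rangle=Nh_0,$$
where $h_0\ne0$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $\mathcal H_0$ be the multiplier $k/(1+k^2)$ on $\TT$, and let $I_0,I_1,I_2$ be the arcs. Then
$$h(p,p'):=\langle\mathcal H_0\one_{I_p},\one_{I_{p'}}\rangle
=2i\sum_{k=1}^\infty\frac{k}{1+k^2}\,\frac{\sin^2(\pi k/3)}{\pi^2k^2}\,\sin\frac{2\pi(p'-p)k}3.$$
Thus $h(p,p)=0$ and $h(0,1)=h(1,2)=-h(0,2)=:h_0$. Moreover,
$$h_0=\frac{3\sqrt3\,i}{4\pi^2}\Big(\frac12-\frac1{10}+\frac1{68}-\frac1{130}+\cdots\Big)\ne0,$$
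since the series is alternating with decreasing terms.

We have $\mathcal H=\sum_{l=1}^N\mathcal H_0^{(l)}\mathbb E_l$, where $\mathcal H_0^{(l)}$ acts in $y_l$. The $l$-th term pairs two boxes to zero unless their digits first differ in position $l$. If they do, with digits $p$ and $p'$ there, the pairing is $3^{1-l}9^{l-N}h(p,p')$. For given $p<p'$, there are $3^{l-1}9^{N-l}$ such pairs of boxes. Hence each $l$ contributes $h(0,1)+h(1,2)+h(0,2)=h_0$.
\end{proof}

We also need the familiar upper bound for triangular truncation \cite{kp70}.

\begin{lemma}\label{l-tri}
Let $\mathsf P_1,\ldots,\mathsf P_M$ be mutually orthogonal projections on a Hilbert space. Let $Y$ be a linear map from $\cc^M$, with its standard basis $\{e_j\}$, into that space. Then the map $e_j\mapsto\sum_{j'\ge j}\mathsf P_{j'}Ye_j$ has norm at most $(1+\lceil\log_2M\rceil)\|Y\|$.
\end{lemma}

\begin{proof}
Sort the pairs $j<j'$ by the most significant binary digit in which $j-1$ and $j'-1$ differ. Each of the $\lceil\log_2M\rceil$ classes is a union of rectangles with disjoint sets of rows and disjoint sets of columns. The same is true of the diagonal. The part of $Y$ belonging to such a class has norm at most $\|Y\|$.
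\end{proof}

\section{Proofs of Theorems \ref{t1} and \ref{t2}, Corollaries \ref{c1} and \ref{c2}, and Proposition \ref{p1}}\label{s3}

Assume first that $P$ has a rotating characteristic $\xi^0$. By homogeneity and a rotation, we may take $\xi^0=e_n$. Write $\eta=(\eta',\eta_n)$. Then
\begin{equation}\label{taylor}
P^{(m)}(\eta)=\sum_{k=r}^m\eta_n^{m-k}R_k(\eta'),
\end{equation}
where $R_k$ is homogeneous of degree $k$, $R_r=R$ and $1\le r<m$. Choose $\omega_0,\omega_1\in\rr^{n-1}$ such that $w_0:=R(\omega_0)$ and $w_1:=R(\omega_1)$ are linearly independent unit vectors.

Let $\|A-I\|_\infty<1$. By \eqref{exp}, for scalar functions $b_1,b_2$, the mixed derivative of $\langle\cT_{A+(z_1b_1+z_2b_2)I}f,G\rangle$ at $z_1=z_2=0$ equals
$$\mathcal E_A(b_1,b_2,f,G):=\int_0^1\big\langle(\cR_t^Ab_2\cR_t^Ab_1+\cR_t^Ab_1\cR_t^Ab_2)\cQ_t^Af,\,G\big\rangle\,d\mu(t).$$
For $\chi\in C_c^\infty(\rn)$ with $0\le\chi\le1$, and for $\epsilon\in\{0,1\}$, put
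$$a_\epsilon(x):=\langle A(x)w_\epsilon,w_\epsilon\rangle\quad\text{and}\quad
\kappa_\epsilon(A):=|\langle w_0,w_\epsilon\rangle|^2\int_\rn\chi^4a_0^{-3/2}a_\epsilon^{-1}\,dx.$$
The principal branch is used, which is possible because $|a_\epsilon-1|\le\|A-I\|_\infty$. The next proposition is the main step.

\begin{proposition}\label{p-main}
If $\kappa_0(A)\ne\kappa_1(A)$, then $\mathcal E_A(b_1,b_2,f,G)$ is unbounded as $b_1,b_2,f$ and $G$ range over the smooth functions which are bounded by $1$ and supported in the support of $\chi$.
\end{proposition}

\begin{proof}
Suppose that $|\mathcal E_A|\le C_1$ on this class. Fix $N\in\nn$ and let $M:=2^N$.

\smallskip
\emph{Step 1: the frequencies.} Let $J:=m(N+2M)+2$ and $K:=mJ$. For a large parameter $\nu$, define
$$\theta_l:=\nu^{K+l}(\omega_{l\bmod2},0)\quad(0\le l\le N),\qquad\theta_*:=\nu^{K+N+1}(\omega_0,0),$$
and, for $1\le j\le M$,
$$\alpha_j:=\theta_*+\nu^{K+N+2j}e_n,\qquad\beta_j:=\theta_*+\nu^{K+N+2j+1}e_n,\qquad\gamma:=\theta_0+\nu^{K+J}e_n.$$
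For $k\in\zz^N$, write $k\cdot\theta:=\sum_{l=1}^Nk_l\theta_l$.

Suppose that, as $\nu\to\infty$,
\begin{equation}\label{form}
\eta'=\nu^{K+p}(c\,\omega_\epsilon+o(1))\quad\text{and}\quad\eta_n=\nu^{K+q}(c'+o(1)),
\end{equation}
where $0\le p<q\le J$ and $c,c'$ are nonzero real numbers. Then
\begin{equation}\label{asym}
P(\eta)=\nu^{mK+rp+(m-r)q}\big(c^r(c')^{m-r}w_\epsilon+o(1)\big).
\end{equation}
Indeed, the terms of \eqref{taylor} with $k>r$ are smaller by the factor $\nu^{-(k-r)(q-p)}$. The lower order terms of $P$ are $O(\nu^{(m-1)(K+J)})=o(\nu^{mK})$.

Fix $k\in\zz^N$. Each of the following frequencies, increased by any $\xi$ with $|\xi|\le\nu$, satisfies \eqref{form} uniformly in $\xi$:
$$\begin{array}{l|c|c|c}
\text{frequency}&p&q&\epsilon\\ \hline
\alpha_j+k\cdot\theta&N+1&N+2j&0\\
\beta_{j'}+k\cdot\theta&N+1&N+2j'+1&0\\
\gamma+k\cdot\theta&l(k)&J&l(k)\bmod2\\
\alpha_j+\beta_{j'}-\gamma+k\cdot\theta&N+1&J&0
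\end{array}$$
In the first row, $c=c'=1$. Let $\tau_j:=\nu^{-mK-r(N+1)-(m-r)(N+2j)}$, and note that
$$(m-r)J>m(N+2M)\ge r(N+1)+(m-r)(N+2j).$$
By \eqref{asym}, for each fixed $s>0$ and $t=s\tau_j$, we obtain the following limits:
\begin{equation}\label{limits}
\begin{aligned}
tP(\alpha_j+k\cdot\theta+\xi)&\to sw_0,\\
\varrho_t(\beta_{j'}+k\cdot\theta+\xi)&\to\one_{\{j\le j'\}}w_0w_0^*,\\
\varrho_t(\gamma+k\cdot\theta+\xi)&\to w_\epsilon w_\epsilon^*,\qquad\epsilon=l(k)\bmod2,\\
\varrho_t(\alpha_j+\beta_{j'}-\gamma+k\cdot\theta+\xi)&\to w_0w_0^*.
\end{aligned}
\end{equation}

\smallskip
\emph{Step 2: the test functions.} Let $\phi_j$ and $g_j$ be real trigonometric polynomials on $\TT^N$ such that $\sum_j|\phi_j|\le1$ and $\sum_j|g_j|\le1$. For $y\in\TT^N$, let $Y(x):=y+(\theta_1\cdot x,\ldots,\theta_N\cdot x)$. For signs $\sigma,\sigma'\in\{-1,1\}^M$, set
\begin{align*}
f&:=\chi\sum_j\sigma_je^{i\alpha_j\cdot x}\phi_j(Y),&
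b_1&:=\chi\sum_j\sigma_je^{i(\gamma-\alpha_j)\cdot x}\phi_j(Y),\\
G&:=\chi w_0\sum_{j}\sigma'_{j}e^{i\beta_{j}\cdot x}g_{j}(Y),&
b_2&:=\chi\sum_{j}\sigma'_{j}e^{i(\beta_{j}-\gamma)\cdot x}\phi_{j}(Y).
\end{align*}
All four functions are bounded by $1$. Hence the mean $\overline{\mathcal E}_\nu$ of $\mathcal E_A(b_1,b_2,f,G)$ over $y$, $\sigma$ and $\sigma'$ satisfies $|\overline{\mathcal E}_\nu|\le C_1$.

Expand $\phi_j$ and $g_j$ in Fourier series. The mean over the signs forces equal indices in $f$ and $b_1$, and in $G$ and $b_2$. The mean over $y$ forces the Fourier modes to add up. We obtain the finite sum
\begin{equation}\label{mean}
\overline{\mathcal E}_\nu=\sum_{j,j'}\sum_{k^1,k^2,k^3}\widehat\phi_j(k^1)\widehat\phi_j(k^2)\widehat\phi_{j'}(k^3)\,
\overline{\widehat g_{j'}(k^1+k^2+k^3)}\,(I_\nu^++I_\nu^-),
\end{equation}
where
$$I_\nu^\pm:=\int_0^1\big\langle\cR_t^A[\eta_3]\,\chi\,\cR_t^A[\eta_2^\pm]\,\chi\,\cQ_t^A[\eta_1]\,\chi,\ \chi w_0\big\rangle\,d\mu(t)$$
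and
\begin{align*}
\eta_1&:=\alpha_j+k^1\cdot\theta,&\eta_2^+&:=\gamma+(k^1+k^2)\cdot\theta,\\
\eta_3&:=\beta_{j'}+(k^1+k^2+k^3)\cdot\theta,&\eta_2^-&:=\alpha_j+\beta_{j'}-\gamma+(k^1+k^3)\cdot\theta.
\end{align*}

\smallskip
\emph{Step 3: the limit $\nu\to\infty$.} Let $\chi_\nu$ be the part of $\chi$ with spectrum in $\{|\xi|\le\nu\}$. Replace the function $\chi$ on which $\cQ_t^A[\eta_1]$ acts by $\chi_\nu$. Since $|q_t|\le t|P|$ and $\int t\,d\mu(t)=1$, this changes $I_\nu^\pm$ by at most
$$C\,\big\|\,|P(\eta_1+\cdot)|\,\widehat\chi\,\big\|_{L^2(\{|\xi|>\nu\})}.$$
This tends to zero, because $\eta_1$ grows polynomially in $\nu$ and $\widehat\chi$ is a Schwartz function.

The first limit in \eqref{limits} is uniform in $|\xi|\le\nu$. So the new integrand is bounded by $C\min\{t/\tau_j,\tau_j/t\}$, and the interval $[1/2,1)$ contributes $O(\tau_j)$. On $(0,1/2)$, substitute $t=s\tau_j$ and use dominated convergence. By \eqref{limits}, Lemma \ref{l-freeze} and the identity
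$$\frac2\pi\int_0^\infty\frac{s}{1+s^2a_0}\,\frac{ds}s=a_0^{-1/2},$$
we conclude that
$$I_\nu^+\to\one_{\{j\le j'\}}\,\kappa_{l(k^1+k^2)\bmod2}\quad\text{and}\quad I_\nu^-\to\one_{\{j\le j'\}}\,\kappa_0,$$
where $\kappa_\epsilon:=\kappa_\epsilon(A)$. Inserting these limits in \eqref{mean}, we get
\begin{equation}\label{torus}
\Big|\sum_{j\le j'}\int_{\TT^N}\big[2\kappa_0\,\phi_j^2+(\kappa_1-\kappa_0)\,\Pi(\phi_j^2)\big]\,\phi_{j'}g_{j'}\,dy\Big|\le C_1.
\end{equation}

\smallskip
\emph{Step 4: conclusion.} Let $E_j$ and $H$ be as in Lemma \ref{l-even}. Take for $\phi_j$ and $g_j$ the Fej\'er means, of a common order, of $\one_{E_j}$ and $\one_{E_j}\operatorname{sgn}H$. They are admissible in Step 2, because the Fej\'er kernel is nonnegative with integral $1$. As the order tends to infinity, $\phi_j^2\to\one_{E_j}$ and $\phi_jg_j\to\one_{E_j}\operatorname{sgn}H$ in $L^2(\TT^N)$. Thus \eqref{torus} gives
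$$|\kappa_1-\kappa_0|\,\frac{\sqrt N}{14}\le|\kappa_1-\kappa_0|\,\|H\|_1\le C_1+2|\kappa_0|.$$
This is impossible for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
Let $U$ be a ball with rational center and radius whose closure lies in $\Omega$, and let $k\in\nn$. Let $\mathcal F_{U,k}$ be the set of all $A\in\mathcal U$ such that
$$|\langle\cT_Af,G\rangle|\le k\|f\|_\infty\|G\|_\infty\quad\text{for all }f\in C_c^\infty(U)\text{ and }G\in C_c^\infty(U;\cc^d).$$
By Lemma \ref{l-exp}, this set is closed in $\mathcal U$. We claim that its interior is empty.

Suppose that $A$ is an interior point, and fix a nonzero $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$. The function
$$z\mapsto(\kappa_0-\kappa_1)\big(I+z(A-I)\big)$$
is holomorphic near the closed unit disc. Its value at $0$ is $(1-|\langle w_0,w_1\rangle|^2)\int\chi^4\,dx>0$, so its zeros are isolated. Replacing $A$ by $I+z(A-I)$ with $z$ close to $1$, we may assume that $\kappa_0(A)\ne\kappa_1(A)$.

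There is $\delta>0$ such that $A+(z_1b_1+z_2b_2)I\in\mathcal F_{U,k}$ whenever $b_1,b_2\in C_c^\infty(U)$ are bounded by $1$ and $|z_1|,|z_2|\le\delta$. Cauchy's inequality then bounds $|\mathcal E_A|$ by $k\delta^{-2}$ on the class in Proposition \ref{p-main}. This contradiction proves the claim.

By Baire's theorem, the complement in $\mathcal U$ of $\bigcup_{U,k}\mathcal F_{U,k}$ is a dense $G_\delta$ set. Let $A$ belong to it. For each $U$, consider the functionals $f\mapsto\langle\cT_Af,G\rangle$, where $G\in C_c^\infty(U;\cc^d)$ and $\|G\|_\infty\le1$. They are continuous on $C_0(\Omega)$, and their norms are unbounded. By the Banach--Steinhaus theorem, $\sup_G|\langle\cT_Af,G\rangle|=\infty$ for all $f$ in a residual subset of $C_0(\Omega)$. Any $f$ in the intersection of these countably many residual sets has the required property.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
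Take $\mathbb X:=\{bI:\ b\in C_0(\Omega)\}$. Complex conjugation is a homeomorphism of $\mathcal U$. So we can choose $a$ with $\|a-1\|_\infty<\varepsilon$ such that Theorem \ref{t1} applies to both $a$ and $\overline a$. Since $L_a^*=L_{\overline a}$, neither $\Dom(L_a^{1/2})$ nor $\Dom((L_a^*)^{1/2})$ is contained in $V$. Lemma \ref{l-dom}, applied to $a$ and to $\overline a$, excludes the other four inclusions in (i).

An estimate as in (ii) would give $|\langle\cT_af,G\rangle|\lesssim\|f\|_\infty\|G\|_\infty$ for smooth $f$ and $G$ with compact support in $\Omega$. By density, $\cT_af$ would be a finite measure on $\Omega$ for every $f\in C_0(\Omega)$, contrary to the choice of $a$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c2}]
Let $\mathcal O$ consist of those $P$ whose differential has rank $d$ at every zero $\xi\in\rn\setminus\{0\}$. This set is open, by homogeneity and the compactness of the sphere. The map $(P,\xi)\mapsto P(\xi)$ is a submersion for $\xi\ne0$, so $\mathcal O$ has full measure by the parametric form of Sard's theorem.

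If $P$ is elliptic, then the form of $L_A$ dominates $\|\nabla^mu\|_2^2$, and \cite{ahmt} applies. If $P\in\mathcal O$ is not elliptic, then each of its nonzero real zeros is a rotating characteristic with $r=1$, and Corollary \ref{c1} applies. Finally, if $d<n$, the implicit function theorem shows that every symbol close to $\xi_n^{m-1}(\xi_1,\ldots,\xi_d)$ has a zero near $e_n$.
\end{proof}

We turn to the self-adjoint problem. An unbounded second variation is not enough here, since only real perturbations are allowed. We therefore estimate every term of \eqref{exp}.

\begin{proof}[Proof of Theorem \ref{t2}]
For $\varepsilon\in(0,1/2)$, let $\varpi(\varepsilon)$ be the supremum of $\|\cT_a-\cT_1\|$ over all real trigonometric polynomials $a$ with $\|a-1\|_\infty\le\varepsilon$. For such $a$, we have $\|\cT_a\|\le\sqrt2$ and
$$\cT_a-\cT_1=\cT_a\big[(I+L_1)^{1/2}-(I+L_a)^{1/2}\big](I+L_1)^{-1/2}.$$
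Moreover, $(I+L_1)^{-1/2}$ is an isometry from $L^2$ onto $V$. Since $\varpi$ is nondecreasing, it suffices to bound it from below along a sequence tending to $0$.

\smallskip
\emph{Step 1: the frequencies.} Fix $N\in\nn$, and let $M:=3^N$, $J:=3N+2M+4$ and $K:=3J$. We now define
$$\theta_l:=(\nu^{3(K+l)},\nu^{2(K+l)},0)\quad(0\le l\le N+1)$$
and, for $1\le j\le M$,
$$\alpha_j:=\theta_{N+1}+\nu^{2K+2j}e_3,\qquad\beta_j:=\theta_{N+1}+\nu^{2K+2j+1}e_3,\qquad\gamma:=\theta_0+\nu^{2K+J}e_3.$$
Suppose that
$$\eta=\big((c+o(1))\nu^{3(K+p)},\ (c+o(1))\nu^{2(K+p)},\ (c'+o(1))\nu^{2K+q}\big),$$
where $0\le p\le N+1$, $0\le q\le J$ and $cc'\ne0$. The last three components of $P(\eta)$ are then $o(\nu^{10K})$, and hence
\begin{equation}\label{asym2}
P(\eta)=\nu^{10K+6p+2q}\big[(cc')^2(1,c,0,0,0)+o(1)\big].
\end{equation}
Put
$$w:=2^{-1/2}(1,1,0,0,0),\qquad\lambda_j:=10K+6(N+1)+4j,\qquad\tau_j:=2^{-1/2}\nu^{-\lambda_j}.$$
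Then $\tau_jP(\alpha_j+k\cdot\theta+\xi)\to w$, locally uniformly in $\xi$, where again $k\cdot\theta=\sum_{l=1}^Nk_l\theta_l$.

\smallskip
\emph{Step 2: transference.} Let $\mathbb G:=\TT^N\times\TT^M\times\TT^M\times\TT$, with points $z=(y,u,v,\vartheta)$. To each $\bk=(k,k',k'',h)$ in its dual lattice, we attach the frequency
$$\Theta(\bk):=k\cdot\theta+\sum_jk'_j\alpha_j+\sum_jk''_j\beta_j+h\gamma.$$
For a trigonometric polynomial $g$ on $\mathbb G$, put
$$g^z(x):=\sum_\bk\widehat g(\bk)e^{i\bk\cdot z}e^{i\Theta(\bk)\cdot x}.$$
The values of $g^z$ are values of $g$. Let $E_j$ be the boxes of Lemma \ref{l-odd}, and let $\phi_j$ be the Fej\'er means of $\one_{E_j}$, of a common order to be chosen below. Define
\begin{align*}
f_j&:=e^{iu_j}\phi_j(y),&b_1&:=e^{i\vartheta}\sum_je^{-iu_j}\phi_j(y),\\
G&:=w\sum_je^{iv_j}\phi_j(y),&b_2&:=e^{-i\vartheta}\sum_je^{iv_j}\phi_j(y),
\end{align*}
and let $f:=\sum_jf_j$ and $b:=\frac12\Re e(b_1+b_2)$. Then $|f|,|G|,|b|\le1$.

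Fix $\chi$ with $\widehat\chi\in C_c^\infty(\rr^3)$ and $\|\chi\|_2=1$. For $|\zeta|<1$, set
$$F_\nu(\zeta):=\int_{\mathbb G}\big\langle\cT_{1+\zeta b^z}(\chi f^z),\,\chi G^z\big\rangle\,dz=\sum_{\ell=0}^\infty c_\ell(\nu)\zeta^\ell.$$
For real $\zeta$ with $0<|\zeta|<1/2$, we have
\begin{equation}\label{osc}
|F_\nu(\zeta)-F_\nu(0)|\le\varpi(|\zeta|).
\end{equation}
Let $\varrho_t^\xi$ and $q_t^\xi$ be the multipliers on $\mathbb G$ with symbols $\varrho_t(\Theta(\bk)+\xi)$ and $q_t(\Theta(\bk)+\xi)$. By \eqref{exp}, orthogonality in $z$ and Plancherel's theorem,
$$c_\ell(\nu)=(-1)^\ell\int_{\rr^3}|\widehat\chi(\xi)|^2\int_0^1\big\langle(\varrho_t^\xi b)^\ell q_t^\xi f,\,G\big\rangle_{L^2(\mathbb G)}\,d\mu(t)\,d\xi.$$
In particular, $|c_\ell(\nu)|\le\sum_\bk|\widehat f(\bk)|$ for all $\ell$ and $\nu$.

For fixed $\xi$ and $\bk$, the vector $P(\Theta(\bk)+\xi)$ is a polynomial in $\nu$. Let $\delta(\bk)$ be its degree, and let $\pi(\bk)$ be the orthogonal projection onto its leading coefficient. (For the zero polynomial, put $\delta(\bk):=-\infty$ and $\pi(\bk):=0$.) For each $s>0$, the limit of $\varrho_{s\tau_j}(\Theta(\bk)+\xi)$ as $\nu\to\infty$ exists and equals
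$$\begin{cases}
\pi(\bk)&\text{if }\delta(\bk)>\lambda_j,\\
\sigma\pi(\bk)\text{ for some }\sigma\in(0,1)&\text{if }\delta(\bk)=\lambda_j,\\
0&\text{if }\delta(\bk)<\lambda_j.
\end{cases}$$
Let $\mathsf R_j=\mathsf R_j(s,\xi)$ be the multiplier on $\mathbb G$ with this symbol. We have $\|q_t^\xi f_j\|_2\lesssim\min\{t/\tau_j,\tau_j/t\}$, uniformly for large $\nu$ and for $\xi$ in the support of $\widehat\chi$. As in Step 3 of the proof of Proposition \ref{p-main}, the substitution $t=s\tau_j$ and dominated convergence show that $c_\ell(\nu)$ converges to
\begin{equation}\label{cl}
c_\ell:=(-1)^\ell\int_{\rr^3}|\widehat\chi(\xi)|^2\,\frac2\pi\int_0^\infty\Big\langle\sum_j(\mathsf R_jb)^\ell(f_jw),\,G\Big\rangle\frac{ds}{1+s^2}\,d\xi.
\end{equation}
Consequently, $F_\nu(\zeta)\to F(\zeta):=\sum_\ell c_\ell\zeta^\ell$ for $|\zeta|<1$, and $F$ also satisfies \eqref{osc}.

\smallskip
\emph{Step 3: an upper bound for all the coefficients.} Let $\varkappa:=2+\lceil\log_2M\rceil$. We claim that
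\begin{equation}\label{upper}
|c_\ell|\le\varkappa^{\ell/2}\quad\text{for all }\ell\ge0.
\end{equation}
Fix $s$ and $\xi$. Define $X_\ell:\cc^M\to L^2(\mathbb G;\cc^5)$ by $X_\ell e_j:=(\mathsf R_jb)^\ell(f_jw)/\|f_j\|_2$. Then $X_0$ is an isometry, and $X_\ell e_j=\mathsf R_jbX_{\ell-1}e_j$.

Put $\lambda_{M+1}:=\infty$, and let $\mathsf P_j$ be the multiplier with symbol $\pi(\bk)\one_{\{\lambda_j<\delta(\bk)\le\lambda_{j+1}\}}$. The $\mathsf P_j$ are mutually orthogonal projections, and
$$\mathsf R_j=\sum_{j'\ge j}\mathsf P_{j'}+\mathsf D_j.$$
Here $\mathsf D_j$ is a contraction whose symbol is supported in $\{\delta(\bk)=\lambda_j\}$, so the $\mathsf D_j$ have mutually orthogonal ranges. Lemma \ref{l-tri} therefore gives $\|X_\ell\|\le\varkappa\|X_{\ell-1}\|$.

For odd $\ell$, there is no loss. Indeed, multiplication by $b$ changes $h$ by $\pm1$, so the range of $bX_{\ell-1}$ has its spectrum in $\{h\text{ is odd}\}$. If $h\ne0$, the third coordinate of $\Theta(\bk)+\xi$ has degree $2K+J$ in $\nu$. The first coordinate has degree at least $3K$, because its coefficient of $\nu^{3K}$ is $h$. Considering the component $\xi_1^2\xi_3^2$ of $P$, we see that
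\begin{equation}\label{high}
\delta(\bk)\ge10K+2J>\lambda_M\quad\text{whenever }h\ne0.
\end{equation}
Thus all the $\mathsf R_j$ agree with $\mathsf P_M$ on the range of $bX_{\ell-1}$, and $\|X_\ell\|\le\|X_{\ell-1}\|$.

It follows that $\|X_\ell\|\le\varkappa^{\ell/2}$. Since $\sum_j\|f_j\|_2^2\le1$ and $\|G\|_2\le1$, the claim \eqref{upper} follows from \eqref{cl}.

\smallskip
\emph{Step 4: a lower bound for $c_2$.} Write $b=\frac14(b_1+b_2+\overline{b_1}+\overline{b_2})$. To pass from the spectrum of $f_j$ to that of $G$ in two steps, one must use the $j$-th term of $b_1$ and some $j'$-th term of $b_2$, in either order.

The final frequency is $\beta_{j'}+k\cdot\theta$ for some $k$. By \eqref{asym2}, $\mathsf R_j$ acts there as $\one_{\{j\le j'\}}ww^*$. At the intermediate frequency, by \eqref{asym2} and \eqref{high}, $\mathsf R_j$ acts as the projection $\pi_c$ onto the line through $(1,c,0,0,0)$, and
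$$\langle\pi_cw,w\rangle=\frac{(1+c)^2}{2(1+c^2)}=\frac12+\frac{c}{1+c^2}.$$
If $b_1$ acts first, the intermediate frequency is $\gamma+k\cdot\theta$. Then $c=k_{l(k)}$ for $k\ne0$, and $c=1$ for $k=0$. If $b_2$ acts first, it is $\alpha_j+\beta_{j'}-\gamma+k\cdot\theta$, and $c=2$. None of these values depends on $s$ or $\xi$. Hence
$$16c_2=\sum_{j\le j'}\int_{\TT^N}\Big[\Big(\mathcal H+\frac12I+\frac12\mathbb E_0\Big)(\phi_j^2)+\frac9{10}\phi_j^2\Big]\phi_{j'}^2\,dy.$$
Since $\sum_j\phi_j^2\le1$, the terms not involving $\mathcal H$ add up to at most $2$. We now choose the order of the Fej\'er means so large that, by Lemma \ref{l-odd}, $16|c_2|\ge N|h_0|-3$. As $\varkappa\le2N+3$, there is an absolute constant $\gamma_0\in(0,1/2)$ such that
\begin{equation}\label{lower}
|c_2|\ge\gamma_0\varkappa\quad\text{for all large }N.
\end{equation}

\smallskip
\emph{Step 5: conclusion.} Let $\epsilon_0:=(\gamma_0/3)^{1/2}$ and $\zeta:=\epsilon_0\varkappa^{-1/2}$. By \eqref{osc}, \eqref{upper} and \eqref{lower},
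$$2\varpi(\zeta)\ge|F(\zeta)+F(-\zeta)-2F(0)|\ge2\gamma_0\epsilon_0^2-\frac{2\epsilon_0^4}{1-\epsilon_0^2}\ge\gamma_0\epsilon_0^2=\frac{\gamma_0^2}3.$$
The right-hand side does not depend on $N$, while $\zeta\to0$ as $N\to\infty$. This proves Theorem \ref{t2}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
The operators $L_A$ and $L_I$ are injective and maximal accretive, with numerical range in a sector of half-angle less than $\pi/2$. By \cite{m86}, each of them satisfies
$$\int_0^\infty\|\psi(t^2L)f\|_2^2\,\frac{dt}t\lesssim\|f\|_2^2$$
for $\psi(z)=ze^{-z}$ and for $\psi(z)=e^{-z}-(1+z)^{-1}$. Moreover,
$$(I+t^2L_A)^{-1}f-(I+t^2L_I)^{-1}f=-t(I+t^2L_A)^{-1}P(D)^*(A-I)\cQ_tf.$$
By the energy inequality, the right-hand side has $L^2$ norm at most $C\|\cQ_tf\|_2$. Also, $\int_0^\infty\|\cQ_tf\|_2^2\,dt/t=\|f\|_2^2/2$. Therefore $\Phi(t):=e^{-t^2L_A}f-e^{-t^2L_I}f$ satisfies
$$\int_0^\infty\big(\|\Phi(t)\|_2^2+\|t\Phi'(t)\|_2^2\big)\frac{dt}t\lesssim\|f\|_2^2.$$
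Choose the version of $\Phi$ which is locally absolutely continuous in $t$ for almost every $x$. For such $x$,
$$\sup_{t>0}|\Phi(t)|^2\le2\int_0^\infty|\Phi(t)|\,|t\Phi'(t)|\,\frac{dt}t.$$
Integration in $x$ completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ar21} Yu. Arlinski\u{\i}, On the Kato square root problem, arXiv:2105.03900.

\bibitem{au01} P. Auscher, Lectures on the Kato square root problem, arXiv:math/0108029.

\bibitem{ahlmt} P. Auscher, S. Hofmann, M. Lacey, A. McIntosh and Ph. Tchamitchian, The solution of the Kato square root problem for second order elliptic operators on $\rn$, Ann. of Math. (2) 156 (2002), 633--654.

\bibitem{ahmt} P. Auscher, S. Hofmann, A. McIntosh and Ph. Tchamitchian, The Kato square root problem for higher order elliptic operators and systems on $\rn$, J. Evol. Equ. 1 (2001), 361--385.

\bibitem{akm} A. Axelsson, S. Keith and A. McIntosh, Quadratic estimates and functional calculi of perturbed Dirac operators, Invent. Math. 163 (2006), 455--497.

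\bibitem{b83} J. Bourgain, Some remarks on Banach spaces in which martingale difference sequences are unconditional, Ark. Mat. 21 (1983), 163--168.

\bibitem{cmy} J. Cao, S. Mayboroda and D. Yang, Maximal function characterizations of Hardy spaces associated to homogeneous higher order elliptic operators, Forum Math. 28 (2016), 823--856.

\bibitem{cmm} R. R. Coifman, A. McIntosh and Y. Meyer, L'int\'egrale de Cauchy d\'efinit un op\'erateur born\'e sur $L^2$ pour les courbes lipschitziennes, Ann. of Math. (2) 116 (1982), 361--387.

\bibitem{gms} S. Geiss, S. Montgomery-Smith and E. Saksman, On singular integral and martingale transforms, Trans. Amer. Math. Soc. 362 (2010), 553--575.

\bibitem{h26} L. Haardt, The Kato square root property for fractional elliptic operators in divergence form, arXiv:2611.06391.

\bibitem{ho} L. H\"ormander, The Analysis of Linear Partial Differential Operators II, Springer, Berlin, 1983.

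\bibitem{ka07} G. A. Karagulyan, On unboundedness of maximal operators for directional Hilbert transforms, Proc. Amer. Math. Soc. 135 (2007), 3133--3141.

\bibitem{k61} T. Kato, Fractional powers of dissipative operators, J. Math. Soc. Japan 13 (1961), 246--274.

\bibitem{kp70} S. Kwapie\'n and A. Pe{\l}czy\'nski, The main triangle projection in matrix spaces and its applications, Studia Math. 34 (1970), 43--68.

\bibitem{li62} J.-L. Lions, Espaces d'interpolation et domaines de puissances fractionnaires d'op\'erateurs, J. Math. Soc. Japan 14 (1962), 233--241.

\bibitem{lvn} E. Lorist and J. van Neerven, The bounds $\hbar_{p,X}\lesssim(\beta_{p,X})^2$ and $\beta_{p,X}\lesssim(\hbar_{p,X})^2$ are sharp, arXiv:2609.10444.

\bibitem{m71} A. McIntosh, Counterexample to a question on commutators, Proc. Amer. Math. Soc. 29 (1971), 337--340.

\bibitem{m72} A. McIntosh, On the comparability of $A^{1/2}$ and $A^{*1/2}$, Proc. Amer. Math. Soc. 32 (1972), 430--434.

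\bibitem{m86} A. McIntosh, Operators which have an $H_\infty$ functional calculus, Proc. Centre Math. Anal. Austral. Nat. Univ. 14 (1986), 210--231.

\bibitem{ntv} F. Nazarov, S. Treil and A. Volberg, Counterexample to an infinite-dimensional Carleson embedding theorem, C. R. Acad. Sci. Paris S\'er. I Math. 325 (1997), 383--388.

\bibitem{n26} K. Nystr\"om, The kinetic Kato square root problem, arXiv:2611.03104.

\bibitem{st70} E. M. Stein, Topics in Harmonic Analysis Related to the Littlewood--Paley Theory, Princeton University Press, Princeton, 1970.

\bibitem{w04} J. Wenzel, The UMD constants of the summation operators, arXiv:math/0407481.

\bibitem{z25} G. Zhang, The Kato problem for weighted elliptic and parabolic operators of higher order, arXiv:2503.01636.

\end{thebibliography}

\end{document}
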